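\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{tikz-cd}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\ssc}{\mathrm{sc}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\bas}{\mathrm{bas}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\Ytor}{\overline{Y}_{+,\mathrm{tor}}}
\newcommand{\uAut}{\underline{\mathrm{Aut}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Br}{Br}
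\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Tate--Nakayama duality for all torsors on the rigid gerbe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\E$ be the rigid gerbe of a non-archimedean local field $F$ of any characteristic. For a connected reductive group $G$, the Tate--Nakayama theorem of Kaletha and Dillery computes the part of $H^1(\E,G)$ on which the band of $\E$ acts centrally. We compute the whole set $H^1(\E,G)$, and we allow $G$ to be disconnected. The answer is a canonical bijection with orbits of characters of rigidified Brauer groups. It includes the non-toral classes, for which the band does not act through any torus. For an inner form of a split group, we show that such classes exist exactly when the group has a torsion prime different from the characteristic of $F$.
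\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Our aim is to remove the centrality hypothesis from the Tate--Nakayama theorem for rigid inner forms. Let $F$ be a non-archimedean local field. Kaletha \cite{Kal16} in characteristic zero, and Dillery \cite{Dil23} in positive characteristic, attach to $F$ a gerbe $\E$ banded by a profinite multiplicative group scheme $u$. A $G$-torsor on $\E$ has a \textit{Newton homomorphism} $u_{\bar F}\to G_{\bar F}$, well defined up to conjugacy, and the torsor is \textit{basic} if this homomorphism is central. For connected reductive $G$, basic torsors rigidify the inner forms of $G$. They are computed by the main theorem of \cite{Dil23}: for a finite central subgroup $Z$ and $\overline G=G/Z$,
\begin{equation}\label{basicTN}
H^1(\E,Z\to G)\cong \Ytor(Z\to G)\cong \pi_0(Z(\widehat{\overline G})^+)^*.
\end{equation}
See \cite[Theorem 5.10, Corollary 7.11]{Dil23}, and \cite[Theorem 4.11]{Kal16} for characteristic zero.

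Kottwitz's classification of isocrystals \cite{Kot97} covers the non-basic classes too, and one would like the same for $\E$. The closest earlier work is that of Dillery and Schwein \cite{DS24}. For $p$-adic $F$ and connected $G$ they study the \textit{regular} classes, meaning those that come from a maximal $F$-torus. They partition these by connected centralizer, construct an injective Kottwitz map, and apply it to discrete $L$-parameters. They also find a class for $PGL_2$ whose Newton homomorphism has a Klein four-group as its image, and they exclude such classes from their theory. Bertoloni Meli and Dillery \cite{BMD26} classify all torsors under $GL_n$ over $p$-adic fields. The recent extensions of \eqref{basicTN} to complexes of tori \cite{Dil26} and to other gerbes \cite{Kan26} keep the Newton homomorphism central.

There are two obstacles to applying \eqref{basicTN} to the centralizer of a general Newton homomorphism. The centralizer can be disconnected, and even finite. Moreover, the homomorphism need not be conjugate to one defined over $F$. We deal with both by proving a duality theorem for a class of gerbes which may have disconnected stabilizers and no rational point.

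Let $G$ be a smooth affine $F$-group with $G^\circ$ reductive. Call $M\subset G_{\bar F}$ a \textit{Newton subgroup} if its center $D$ is multiplicative and $M=D\cdot Z_G(D)^\circ$. Call a homogeneous space $V$ of $G$ over $F$ a \textit{Newton space} if its geometric stabilizers are Newton subgroups. There are finitely many conjugacy classes of Newton subgroups, and the spaces belonging to each are classified by Galois cohomology of the finite group $N_G(M)/M$. The group $\Omega_V=\Aut_G(V)$ is finite. The space $V$ gives $F$-structures to $D$ and to the center $Z_{\ssc}$ of $M_{\ssc}$. Without using $\E$, we attach to $V$ an extension of abelian groups
$$0\to\Br(F)\to\Br^+(V)\to C(V)\to0,$$
where $C(V)$ is the finitely generated group
$$C(V)=\{(\zeta,\psi)\in Z^1(\Gamma,X^*(D))\times X^*(Z_{\ssc}) : \zeta|_{Z_{\ssc}}=d\psi\},$$
together with a homomorphism $j\colon X^*(D)\to\Br^+(V)$. Let $\K(V)$ be the set of homomorphisms $\kappa\colon\Br^+(V)\to\Q/\Z$ extending the invariant map of $\Br(F)$. Let $\Sigma_V$ be the finite set of nonzero characters of $D$ that occur in $\Lie(G)$ or are trivial on $D\cap M^\circ$. Call $\kappa$ \textit{generic} if $\kappa\circ j$ does not vanish identically on any $\Gamma$-orbit in $\Sigma_V$.

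\begin{thm}\label{introA}
For every non-archimedean local field $F$ and every smooth affine $F$-group $G$ with reductive identity component, there is a canonical bijection
$$H^1(\E,G)\xrightarrow{\ \sim\ }\bigsqcup_V\K(V)^{\gen}/\Omega_V,$$
where $V$ runs over the isomorphism classes of Newton spaces of $G$.
\end{thm}

For connected $G$, the single term $V=\Spec(F)$ recovers \eqref{basicTN} for all $Z$. Call a class \textit{toral} if its Newton homomorphism factors through a torus of $G_{\bar F}$. For connected quasi-split $G$, the toral classes are the regular classes of \cite{DS24}, and they make up the terms with connected stabilizers. Our second result says when the other terms are needed.

\begin{thm}\label{introB}
Let $G$ be connected reductive. If $G$ has no torsion prime other than $\operatorname{char}F$, then every class in $H^1(\E,G)$ is toral. The converse holds if $G$ is an inner form of a split group.
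\end{thm}

The converse can fail for outer forms (Example \ref{outer}). As a sample computation, in odd residue characteristic the non-toral classes for $PGL_2$ correspond bijectively to the cubic extensions of $F$ inside $F^s$ (Example \ref{pgl2}). We do not tabulate the disconnected Newton subgroups of each $G$, which is a problem about $G_{\bar F}$ alone.

Several of our tools are borrowed. Sorting classes by Newton centralizer follows \cite{Kot97,DS24}, and the gerbe of a homogeneous space is due to Springer \cite{Spr66}. Pairing $H^1(F,G)$ with extensions of $G$ by $\Gm$ is a known form of Kottwitz's duality; see \cite{CT08}, and \cite{Ros26} for pseudo-reductive groups. Groups of cocycles already appear as duals of rigid cohomology, for finite coefficients, in \cite{Kal18}. The reduction to an elliptic torus follows \cite{Kot86,Kal16}. The new ingredient is a construction of the pairing that needs neither a cocycle for $\E$ nor a base point.

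\subsection{Overview}
In \S2 we collect known results and explain how to twist a gerbe by a homomorphism from $u$ to its center. In \S3 we define $\Br^+$, prove the duality theorem for gerbes, and compare it with \eqref{basicTN}. Theorem \ref{introA} is proved in \S4. Connected groups are treated in \S5, which contains Theorem \ref{introB} and the examples.

\subsection{Notation and terminology}
Throughout, $F$ is a non-archimedean local field of characteristic $p\ge0$. We fix closures $F^s\subset\bar F$ and put $\Gamma=\mathrm{Gal}(F^s/F)$. Apart from $u$, group schemes are affine and of finite type. Centers, centralizers and images are scheme-theoretic. \textit{Multiplicative} means of multiplicative type, possibly non-smooth, and homomorphisms into such groups are written additively. Cohomology over $F$ is fppf cohomology, and $\inv\colon\Br(F)\to\Q/\Z$ is the invariant map. For an abelian group $A$ we put $A^*=\Hom(A,\Q/\Z)$. Torsors and homogeneous spaces carry right actions, and $BG$ is the classifying stack of $G$.

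\section{Preliminaries on gerbes}

\subsection{Cohomological input}
We use two standard results about local fields.

\begin{thm}\label{localduality}
For a multiplicative $F$-group $D$, the cup product gives an isomorphism $H^2(F,D)\cong(X^*(D)^\Gamma)^*$. If $D$ is smooth, it also gives an isomorphism of finite groups $H^1(F,D)\cong H^1(\Gamma,X^*(D))^*$.
\end{thm}

See \cite[I.2, III.6]{Mil06} and \cite[\S1.2]{Ros23}.

\begin{thm}\label{elliptic}
A connected semisimple $F$-group $H$ has an anisotropic maximal torus $S$, and $H^1(F,S)\to H^1(F,H)$ is surjective for every such $S$. If $H$ is simply connected, then $H^1(F,H)$ is trivial.
\end{thm}

See \cite[\S10]{Kot86} and \cite[Theorems 5.1, 5.3, 5.4]{Dil23}.

Recall from \cite[\S3.1]{Dil23} that $u=\varprojlim\Res_{E/F}(\mu_n)/\mu_n$. Its characters are the locally constant functions $\Gamma\to\Q/\Z$ that sum to zero on a sufficiently large finite quotient of $\Gamma$. Enlarging the quotient multiplies the sum by the index, so this condition always holds, as observed in \cite[\S2.1]{DS24}. Thus $X^*(u)=C^\infty(\Gamma,\Q/\Z)$, and $X^*(u)^\Gamma=\Q/\Z$ consists of the constants. The class $\xi=-1\in H^2(F,u)=\widehat\Z$ of $\E$ is characterized by
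\begin{equation}\label{xi}
\inv(c(\xi))=-c\qquad\text{for }c\in X^*(u)^\Gamma.
\end{equation}

\begin{lem}\label{band}
Let $D$ be a multiplicative $F$-group. For $\nu\in\Hom_F(u,D)$ and $\chi\in X^*(D)$, let $\lambda_\nu(\chi)$ be the value at $1\in\Gamma$ of $\chi\circ\nu\in X^*(u)$.
\begin{enumerate}
\item The map $\nu\mapsto\lambda_\nu$ is an isomorphism $\Hom_F(u,D)\to X^*(D)^*$, functorial in $D$. We have $\chi\circ\nu=0$ if and only if $\lambda_\nu$ vanishes on the $\Gamma$-orbit of $\chi$.
\item For $\chi\in X^*(D)^\Gamma$ we have $\inv(\chi(\nu(\xi)))=-\lambda_\nu(\chi)$. Every element of $H^2(F,D)$ has the form $\nu(\xi)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is Frobenius reciprocity: $\chi\circ\nu$ is the function $\sigma\mapsto\lambda_\nu(\sigma^{-1}\chi)$. The formula in (2) is \eqref{xi}. The last claim follows from Theorem \ref{localduality}, since $X^*(D)^*\to(X^*(D)^\Gamma)^*$ is surjective.
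\end{proof}

We regard a $G$-torsor $P$ on $\E$ as a morphism $\E\to BG$. Its Newton homomorphism $\nu_P$ is the induced map on automorphism groups. The inertial action of \cite{Dil23} is defined by pullback, so for basic $P$ the homomorphism called $\Res(P)$ there is $-\nu_P$.

\subsection{Quasi-connected gerbes}
We borrow a term from Labesse \cite{Lab99}; see also \cite{BK26}.

\begin{Def}
A group $M$ over a field is \textit{quasi-connected} if it is smooth, $M^\circ$ is reductive, the center $D$ of $M$ is multiplicative, and $M=D\cdot M^\circ$.
\end{Def}

Let $M_{\ssc}$ be the simply connected cover of the derived group of $M^\circ$, and let $Z_{\ssc}$ be its center. Since $D\cap M^\circ=Z(M^\circ)$, there is a natural map $\rho\colon Z_{\ssc}\to D$, the quotient $M_{\ad}=M/D$ is the adjoint group of $M^\circ$, and
\begin{equation}\label{presentation}
M=(M_{\ssc}\times D)/Z_{\ssc},
\end{equation}
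with $Z_{\ssc}$ embedded by $z\mapsto(z^{-1},\rho(z))$.

By an \textit{algebraic gerbe} we mean a gerbe $\G$ over $F$ that becomes $BM$ over a finite extension, for some group $M$. We call $\G$ quasi-connected if $M$ is. Inner automorphisms act trivially on centers, so the centers of the automorphism groups of $\G$ glue to an $F$-group $D$, the \textit{center} of $\G$. If $\G$ is quasi-connected, $\rho\colon Z_{\ssc}\to D$ descends to $F$ for the same reason. In that case we put
$$X^*(\G)=\ker[X^*(D)\to X^*(Z_{\ssc})],$$
which by \eqref{presentation} is the character group of $M$.

A morphism $y\colon\E\to\G$ is \textit{basic} if it maps $u$ into the centers of the automorphism groups. It then induces an $F$-homomorphism $\nu_y\colon u\to D$. We write $\G(\E)_{\bas}$ for the set of isomorphism classes of basic morphisms.

\begin{lem}\label{nonempty}
If $\G$ is quasi-connected, then $\G(\E)_{\bas}$ is nonempty.
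\end{lem}

\begin{proof}
We use pinnings, as in Douai's work on non-abelian $H^2$ \cite{Dou76}. The pinnings of $M^\circ$ (a Borel pair with a generator of each simple root space) form a torsor under $M/D$. Hence the objects of $\G$, equipped with a pinning of the identity component of their automorphism group, form a gerbe $\mathcal D$ banded by $D$. By Lemma \ref{band}(2), its class is $\nu(\xi)$ for some $\nu$. This gives a morphism $\E\to\mathcal D$, and the composite $\E\to\mathcal D\to\G$ is basic.
\end{proof}

\subsection{Twisting}
Let $\G$ be an algebraic gerbe with multiplicative center $D$, and let $\nu\in\Hom_F(u,D)$. Define $\G^\nu$ to be the stack whose $S$-points are the morphisms $\E_S\to\G_S$ inducing $\nu_S$. Thus $\G(\E)_{\bas}$ is the disjoint union over $\nu$ of the sets of isomorphism classes in $\G^\nu(F)$.

\begin{lem}\label{twist}
\begin{enumerate}
\item The stack $\G^\nu$ is an algebraic gerbe, locally equivalent to $\G$, with center $D$. If $\G$ is quasi-connected, then so is $\G^\nu$, with the same $\rho\colon Z_{\ssc}\to D$. If $\G$ is banded by $D$, then $[\G^\nu]=[\G]-\nu(\xi)$.
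\item There are equivalences $\G^0\simeq\G$ and $(\G^\nu)^{\nu'}\simeq\G^{\nu+\nu'}$, natural for morphisms of gerbes that map center to center.
\end{enumerate}
\end{lem}

\begin{proof}
The map $\nu$ factors through a finite quotient $A$ of $u$. Morphisms inducing $\nu$ factor uniquely through the pushout of $\E$ to $A$, which has an object $e$ over a finite extension $K$. A morphism $BA_S\to\G_S$ is an object of $\G(S)$ with a homomorphism from $A_S$ to its automorphism group. Here that homomorphism is prescribed, so evaluation at $e$ is an equivalence $\G^\nu_K\to\G_K$. Any two choices of $e$ are locally isomorphic, so the resulting identifications of $D$ and $Z_{\ssc}$ descend to $F$. If $\G$ is banded by $D$, then $\G^\nu$ is the gerbe of equivalences of $D$-gerbes $\nu_*\E\to\G$, whose class is the difference of the two classes \cite[IV]{Gir71}.

For (2), a morphism that kills $u$ descends to the base, which gives $\G^0\simeq\G$. An object of $(\G^\nu)^{\nu'}$ is a morphism $\E\times\E\to\G$ inducing $\nu$ and $\nu'$ on the two factors. Restriction to the diagonal maps it to $\G^{\nu+\nu'}$. This functor commutes with the evaluation functors above, so it is an equivalence.
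\end{proof}

The following consequence will be used in \S5.

\begin{lem}\label{lifting}
Let $1\to Z\to G'\to G\to1$ be a central extension of $F$-groups with $Z$ multiplicative. A $G$-torsor $P$ on $\E$ lifts to $G'$ if and only if the preimage of $\nu_P(u)$ in $G'_{\bar F}$ is commutative.
\end{lem}

\begin{proof}
If $P'$ is a lift, the preimage is $Z\cdot\nu_{P'}(u)$, which is commutative. Conversely, suppose that the preimage is commutative. The kernel of $\nu_P$ descends to $F$. Hence $P$ factors as $\E\xrightarrow{y}\mathcal A\to BG$, where $\mathcal A$ is the pushout of $\E$ along $\nu\colon u\to A=u/\ker\nu_P$. The gerbe $\mathcal A'=\mathcal A\times_{BG}BG'$ is banded by a commutative extension $A'$ of $A$ by $Z$, and $A'$ is therefore multiplicative. By Lemma \ref{band}(1), $\nu$ lifts to some $\nu'\in\Hom_F(u,A')$.

The fiber of $(\mathcal A')^{\nu'}\to\mathcal A^\nu$ over $y$ is a $Z$-gerbe. By Lemma \ref{band}(2) it receives a morphism from $\E$, inducing some $\nu_1\colon u\to Z$. By Lemma \ref{twist}(2), this morphism is an $F$-point of $(\mathcal A')^{\nu'+\nu_1}$ above $y$. It gives the required lift.
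\end{proof}

\section{Extending Tate--Nakayama to gerbes}

In this section $\G$ is a quasi-connected gerbe with center $D$.

\subsection{The group $\Br^+(\G)$}
Let $\widetilde\G\to\G$ be a $\Gm$-gerbe over $\G$. Over $\bar F$ it has the form $B\widetilde M\to BM$ for a central extension $\widetilde M$ of $M$ by $\Gm$. Call it \textit{admissible} if the preimage of the center of $M$ is central in $\widetilde M$. In that case $\widetilde\G$ is a quasi-connected gerbe, and its center $\widetilde D$ is an extension of $D$ by $\Gm$ over $F$. Since $\widetilde M_{\ssc}=M_{\ssc}$, we also get an $F$-homomorphism $\tilde\rho\colon Z_{\ssc}\to\widetilde D$ lifting $\rho$.

\begin{Def}
The \textit{rigidified Brauer group} $\Br^+(\G)$ is the group of isomorphism classes of pairs $(\widetilde\G,t)$, where $\widetilde\G$ is an admissible $\Gm$-gerbe over $\G$ and $t\colon D_{F^s}\to\widetilde D_{F^s}$ is a homomorphic section. The group law is the Baer sum.
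\end{Def}

The section $t$ need not be defined over $F$. There are homomorphisms
\begin{align*}
\Br(F)&\to\Br^+(\G),&\mathcal B&\mapsto(\G\times\mathcal B,(\mathrm{id},0)),\\
j\colon X^*(D)&\to\Br^+(\G),&\chi&\mapsto(\G\times B\Gm,(\mathrm{id},\chi)).
\end{align*}
Using continuous cocycles, put
$$C(\G)=\{(\zeta,\psi)\in Z^1(\Gamma,X^*(D))\times X^*(Z_{\ssc}):\zeta_\sigma\circ\rho=\sigma\psi-\psi\text{ for all }\sigma\in\Gamma\}.$$
The formulas
\begin{equation}\label{toC}
\zeta_\sigma=\sigma t-t,\qquad\psi=t\circ\rho-\tilde\rho
\end{equation}
define a homomorphism $\Br^+(\G)\to C(\G)$. It sends $j(\chi)$ to $(d\chi,\chi\circ\rho)$. Finally, let $\K(\G)$ be the set of $\kappa\in\Br^+(\G)^*$ whose pullback to $\Br(F)$ is $\inv$.

\subsection{Construction of the pairing}
Let $b=(\widetilde\G,t)$ and $\nu\in\Hom_F(u,D)$. Although $t$ is only defined over $F^s$, it determines an $F$-rational lift of $\nu$. Indeed, by Lemma \ref{band}(1) there is a unique $t(\nu)\in\Hom_F(u,\widetilde D)$ with
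$$\lambda_{t(\nu)}(\tilde\chi)=\lambda_\nu(\tilde\chi\circ t)\qquad\text{for all }\tilde\chi\in X^*(\widetilde D).$$
It lifts $\nu$ and is additive in $\nu$. The morphism $\widetilde\G^{t(\nu)}\to\G^\nu$ is locally equivalent to $\widetilde\G\to\G$, so we obtain an element
$$b^\nu=(\widetilde\G^{t(\nu)},t)\in\Br^+(\G^\nu).$$

\begin{lem}\label{twistBr}
The map $b\mapsto b^\nu$ is an isomorphism $\Br^+(\G)\to\Br^+(\G^\nu)$. It commutes with the maps from $\Br(F)$ and the maps to $C(\G)=C(\G^\nu)$, and $(b^\nu)^{\nu'}=b^{\nu+\nu'}$.
\end{lem}

\begin{proof}
The relation $b_3=b_1+b_2$ means that there is a morphism $\widetilde\G_1\times_\G\widetilde\G_2\to\widetilde\G_3$ over $\G$ which induces multiplication $\Gm^2\to\Gm$ and carries $(t_1,t_2)$ to $t_3$. Such a morphism carries $(t_1(\nu),t_2(\nu))$ to $t_3(\nu)$. It therefore induces a morphism of the same kind between the twists, which proves additivity. The last formula follows from Lemma \ref{twist}(2), and shows that twisting by $-\nu$ is an inverse. Twisting does not change $(\widetilde D,\tilde\rho,t)$, and $(\G\times\mathcal B)^{(\nu,0)}=\G^\nu\times\mathcal B$. This gives the two compatibilities.
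\end{proof}

\begin{Def}\label{pairing}
Let $y\colon\E\to\G$ be basic, put $\nu=\nu_y$, and view $y$ as an $F$-point of $\G^\nu$. For $b=(\widetilde\G,t)$ set
$$\kappa_y(b)=\inv\big(y^*\widetilde\G^{t(\nu)}\big).$$
In words, $\kappa_y(b)$ is the invariant of the $\Gm$-gerbe of those lifts of $y$ to $\widetilde\G$ that induce $t(\nu)$.
\end{Def}

By Lemma \ref{twistBr} we have $\kappa_y\in\K(\G)$. This character determines $\nu_y$, because
\begin{equation}\label{newton}
\kappa_y\circ j=\lambda_{\nu_y}.
\end{equation}
Indeed, for $b=j(\chi)$ we have $t(\nu)=(\nu,c)$, where $c\in X^*(u)^\Gamma$ is the constant $\lambda_\nu(\chi)$. The gerbe of lifts is then $(B\Gm)^c$, which has invariant $c$ by Lemma \ref{twist}(1) and \eqref{xi}.

\subsection{The duality theorem}

\begin{thm}\label{duality}
For every quasi-connected gerbe $\G$, the sequence
$$0\to\Br(F)\to\Br^+(\G)\to C(\G)\to0$$
is exact, and $y\mapsto\kappa_y$ is a bijection $\G(\E)_{\bas}\to\K(\G)$.
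\end{thm}

\begin{proof}
\textit{Step 1: reduction to a neutral gerbe.} By Lemma \ref{nonempty}, some $\G^{\nu_0}$ has an $F$-point. The equivalences $(\G^{\nu_0})^\nu\simeq\G^{\nu_0+\nu}$ identify $\G^{\nu_0}(\E)_{\bas}$ with $\G(\E)_{\bas}$. By Lemma \ref{twistBr}, the isomorphism $b\mapsto b^{\nu_0}$ matches the two sequences and the two pairings. So we may assume that $\G=BM$ for a quasi-connected $F$-group $M$. Then $\G(\E)_{\bas}$ is the set $H^1(\E,D\to M)$ of classes of $M$-torsors whose Newton homomorphism lands in $D$.

\textit{Step 2: the exact sequence.} Pullback to the base point of $BM$ is a retraction $\Br^+(BM)\to\Br(F)$. If $(\widetilde\G,t)$ is in its kernel, the base point lifts to $\widetilde\G(F)$, and the lift is unique up to isomorphism by Hilbert's Theorem 90. Hence
$$\Br^+(BM)=\Br(F)\oplus\Ext(M,D),$$
where $\Ext(M,D)$ classifies pairs $(\widetilde M,t)$ of an admissible central extension of $M$ by $\Gm$ over $F$ and a section over $D_{F^s}$.

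By \eqref{presentation} we have $\widetilde M=(M_{\ssc}\times\widetilde D)/Z_{\ssc}$. Conversely, this formula defines an admissible extension for any multiplicative extension $\widetilde D$ of $D$ by $\Gm$ and any $F$-lift $\tilde\rho$ of $\rho$. So $\Ext(M,D)$ classifies triples $(\widetilde D,\tilde\rho,t)$. A pair $(\widetilde D,t)$ is an extension of $\Gamma$-modules $0\to X^*(D)\to X^*(\widetilde D)\to\Z\to0$ with a $\Z$-linear splitting, and it is classified by the cocycle $\zeta$ of \eqref{toC}. The lifts of $\rho$ over $F^s$ are the maps $t\circ\rho-\psi$ with $\psi\in X^*(Z_{\ssc})$. Such a map is defined over $F$ exactly when $(\zeta,\psi)\in C(\G)$. Thus $\Ext(M,D)\cong C(\G)$, which proves exactness.

It remains to prove that $H^1(\E,D\to M)\to\Ext(M,D)^*$ is bijective.

\textit{Step 3: the commutative case.} Choose an anisotropic maximal torus $S_{\ad}$ of $M_{\ad}$. Let $S_{\ssc}\subset M_{\ssc}$ and $R\subset M$ be its preimages. Then $R=(S_{\ssc}\times D)/Z_{\ssc}$ is multiplicative. It is smooth, since $R\cap M^\circ$ is a maximal torus.

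Let $\Ext(R,D)$ classify pairs $(\widetilde R,t)$ of a multiplicative extension of $R$ by $\Gm$ over $F$ and a section over $D_{F^s}$. Forgetting $t$ gives an exact sequence
\begin{equation}\label{extR}
X^*(R)^\Gamma\to X^*(D)\xrightarrow{j}\Ext(R,D)\to H^1(\Gamma,X^*(R))\to0.
\end{equation}
Here we use that every $\widetilde R$ splits over $F^s$, and that the trivial extension has automorphism group $X^*(R)^\Gamma$.

The recipe of Definition \ref{pairing} pairs $H^1(\E,D\to R)$ with $\Ext(R,D)$. This pairing is additive in the torsor as well, because the contracted product of two lifts is a lift of the contracted product. We obtain a diagram with exact rows
\[
\begin{tikzcd}[column sep=small]
0\arrow[r]&H^1(F,R)\arrow[r]\arrow[d]&H^1(\E,D\to R)\arrow[r]\arrow[d]&\Hom_F(u,D)\arrow[r]\arrow[d]&H^2(F,R)\arrow[d]\\
0\arrow[r]&H^1(\Gamma,X^*(R))^*\arrow[r]&\Ext(R,D)^*\arrow[r]&X^*(D)^*\arrow[r]&(X^*(R)^\Gamma)^*.
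\end{tikzcd}
\]
The top row expresses that $(BR)^\nu$ has class $-\nu(\xi)$, and the bottom row is dual to \eqref{extR}. For $\nu=0$ the pairing is given by the connecting map $H^1(F,R)\to\Br(F)$ of $\widetilde R$, which is the cup product up to sign. Together with \eqref{newton} and Lemma \ref{band}(2), this shows that the diagram commutes up to sign. The first, third and fourth vertical maps are isomorphisms by Theorem \ref{localduality} and Lemma \ref{band}(1). Hence so is the second.

\textit{Step 4: passage from $R$ to $M$.} Pulling back extensions gives a sequence
\begin{equation}\label{extM}
0\to\Ext(M,D)\to\Ext(R,D)\to H^1(\Gamma,X^*(S_{\ssc})),
\end{equation}
which we claim is exact. If $\widetilde R$ splits over $S_{\ssc}$, then the lift $S_{\ssc}\to\widetilde R$ is unique, because $S_{\ssc}$ is anisotropic. It restricts to a lift $\tilde\rho$ of $\rho$, and $\widetilde R=(S_{\ssc}\times\widetilde D)/Z_{\ssc}$. So the kernel of the last map classifies the same triples $(\widetilde D,\tilde\rho,t)$ as $\Ext(M,D)$, proving the claim.

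Dualizing \eqref{extM} and applying Step 3 yields an exact sequence
\begin{equation}\label{dualseq}
H^1(F,S_{\ssc})\to H^1(\E,D\to R)\to\Ext(M,D)^*\to0.
\end{equation}
A lift of an $R$-torsor to $\widetilde R$ induces a lift of the associated $M$-torsor to $\widetilde M$. The second map in \eqref{dualseq} therefore factors through
$$f\colon H^1(\E,D\to R)\to H^1(\E,D\to M).$$
It now suffices to show that $f$ is surjective and is constant on cosets of the image of $H^1(F,S_{\ssc})$.

Let $P$ be a basic $M$-torsor. Then $P/D$ descends to an $M_{\ad}$-torsor over $F$, which reduces to $S_{\ad}$ by Theorem \ref{elliptic}. The preimage of this reduction is an $R$-reduction of $P$ with the same Newton homomorphism. So $f$ is surjective.

Next let $y\in H^1(\E,D\to R)$ and $\nu=\nu_y$. Taking $y$ and $f(y)$ as base points identifies $(BR)^\nu\to(BM)^\nu$ with $BR\to BM'$, where $M'$ is a form of $M$ containing $R$. For $z\in H^1(F,R)$, the class $f(y+z)$ corresponds to the image of $z$ in $H^1(F,M')$. The map $S_{\ssc}\to M'$ factors through $M'_{\ssc}$, and $H^1(F,M'_{\ssc})$ is trivial. Hence $f(y+z)=f(y)$ whenever $z$ comes from $S_{\ssc}$.
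\end{proof}

Each $\chi\in X^*(\G)^\Gamma$ pushes $\G$ out to a $\Gm$-gerbe $\chi_*\G$ over $F$. These gerbes determine which Newton homomorphisms occur.

\begin{cor}\label{fibers}
An element $\lambda\in X^*(D)^*$ equals $\lambda_{\nu_y}$ for some $y\in\G(\E)_{\bas}$ if and only if
$$\lambda(\chi)=-\inv(\chi_*\G)\qquad\text{for all }\chi\in X^*(\G)^\Gamma.$$
In that case the set of such $y$ is a torsor under the dual of $\operatorname{coker}[X^*(D)\to C(\G)]$, which is a finite group.
\end{cor}

\begin{proof}
Fix a basic morphism, inducing $\nu_0$. For $\chi\in X^*(\G)^\Gamma$, its composite with $\G\to\chi_*\G$ shows that $[\chi_*\G]=\chi(\nu_0(\xi))$. So $\lambda_{\nu_0}$ satisfies the condition, by Lemma \ref{band}(2). By Theorem \ref{duality}, $\G(\E)_{\bas}$ is a torsor under $C(\G)^*$. By \eqref{newton}, the morphisms $y$ in question correspond to the characters of $C(\G)$ whose pullback to $X^*(D)$ is $\lambda-\lambda_{\nu_0}$. The kernel of $X^*(D)\to C(\G)$ is $X^*(\G)^\Gamma$, which gives everything but finiteness. By \eqref{extR} and \eqref{extM}, the cokernel embeds in the finite group $H^1(\Gamma,X^*(R))$.
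\end{proof}

\subsection{Comparison with the functor $\Ytor$}
Let $G$ be connected reductive. Theorem \ref{duality} identifies the basic classes in $H^1(\E,G)$ with $\Ext(G,Z(G))^*$. We check that this is the duality \eqref{basicTN}.

Fix a finite central subgroup $Z$ and an elliptic maximal torus $S$, and put $Y=X_*(S)$. Every class in $H^1(\E,Z\to G)$ has the form $\iota(\bar\lambda)$, where $\iota$ is the map of \cite[Theorems 4.10, 5.10]{Dil23} and $\bar\lambda\in X_*(S/Z)$ has norm zero. Given $(\widetilde G,t)\in\Ext(G,Z(G))$, extend $t$ to a section $t'$ over $S_{F^s}$, and choose $v\in X^*(S)\otimes\Q$ with $\sigma t'-t'=v-\sigma v$ for all $\sigma$.

\begin{prop}\label{comparison}
The element $\exp(2\pi iv)$ of the dual torus of $S/Z$ lies in $Z(\widehat{\overline G})^+$, and
$$\kappa_{\iota(\bar\lambda)}(\widetilde G,t)=\langle v,\bar\lambda\rangle\bmod\Z.$$
\end{prop}

\begin{proof}
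Let $\psi'\in X^*(S_{\ssc})$ be the pullback of $t'$ minus the canonical lift $S_{\ssc}\to\widetilde G$. Then $v|_{S_{\ssc}}+\psi'$ is $\Gamma$-invariant, hence zero. So $v$ is integral on coroots. Since each $v-\sigma v$ is also integral, the first claim follows.

The second claim can be checked in $S$. As $Z$ runs over all finite subgroups of $S$, the maps $\iota$ assemble into a homomorphism from the norm-zero subspace of $Y\otimes\Q$ to $H^1(\E,S)$. Both sides of the formula are then bi-additive functions of $\bar\lambda$ in this subspace and of $(\widetilde S,t')\in\Ext(S,S)=Z^1(\Gamma,X^*(S))$. By \cite[\S4.1, Theorem 4.10]{Dil23}, $\Res(\iota(\bar\lambda))$ corresponds to $\bar\lambda\bmod Y$ under Lemma \ref{band}(1). Hence \eqref{newton} shows that the two sides agree on coboundaries. These have finite index in $Z^1(\Gamma,X^*(S))$, and the first variable ranges over a divisible group, so the two sides agree everywhere.
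\end{proof}

\section{The cohomology set $H^1(\E,G)$}

In this section $G$ is a smooth affine $F$-group with $G^\circ$ reductive.

\subsection{Newton subgroups and Newton spaces}
Let $A$ be a multiplicative subgroup of $G$ over some extension of $F$. Then $Z_G(A)$ is smooth with Lie algebra $\Lie(G)^A$, and $Z_G(A)^\circ$ is reductive \cite[A.8.10, A.8.12]{CGP15}. Moreover, $Z_G(A)$ is open in $N_G(A)$, because the automorphism scheme of $A$ is \'etale.

Recall that a Newton subgroup is a subgroup $M$ whose center $D$ is multiplicative and satisfies $M=D\cdot Z_G(D)^\circ$. Such an $M$ is open in $Z_G(D)$, so it is quasi-connected, and it is open in $N_G(M)=N_G(D)$. For any multiplicative $A$, the group
\begin{equation}\label{MA}
M_A=A\cdot Z_G(A)^\circ
\end{equation}
is a Newton subgroup. Indeed, if $H=Z_G(A)^\circ$, then $M_A$ has center $A\cdot Z(H)$, whose connected centralizer is again $H$.

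\begin{lem}\label{finite}
The Newton subgroups of $G_{F^s}$ form finitely many $G(F^s)$-conjugacy classes.
\end{lem}

\begin{proof}
The transporter between two $\bar F$-conjugate Newton subgroups is a torsor under a smooth group, so it has an $F^s$-point. We may therefore work over $\bar F$. It suffices to show that the groups $Z_G(D)$, for $D$ multiplicative, form finitely many conjugacy classes.

Embed $G$ in $GL_n$. The center of $Z_{GL_n}(D)$ is $gSg^{-1}$, where $g\in GL_n(\bar F)$ and $S$ is the center of one of the finitely many standard Levi subgroups. Enlarging $D$ to $G\cap gSg^{-1}$ does not change its centralizer. Fix $S$. The groups $S\cap g^{-1}Gg$ are the fibers of a closed subgroup scheme of $S\times GL_n$ over $GL_n$. Over any field, a subgroup of a split torus is cut out by characters. Spreading out from generic points, we can thus partition $GL_n$ into finitely many irreducible subvarieties, over each of which this subgroup scheme is constant, say with fiber $D_0$. On such a piece, conjugation by $g$ gives a connected family of homomorphisms $D_0\to G$. These are all conjugate, because the $G$-orbits in $\underline{\Hom}(D_0,G)$ are open \cite[XI, \S\S4--5]{SGA3}.
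\end{proof}

A Newton space is an $F$-scheme $V$ with a $G$-action such that $V_{\bar F}\cong M\backslash G_{\bar F}$ for a Newton subgroup $M$. It is smooth, and it is affine because $M^\circ$ is reductive \cite{Ric77}. In particular $V(F^s)$ is nonempty, so $M$ and the isomorphism can be taken over $F^s$.

For a Newton subgroup $M\subset G_{F^s}$, put
$$\mathcal W_M=\{(n,\sigma)\in G(F^s)\rtimes\Gamma:n\,\sigma(M)\,n^{-1}=M\}/M(F^s).$$
The kernel of $\mathcal W_M\to\Gamma$ is the finite group $W_M=N_G(M)(F^s)/M(F^s)$.

\begin{lem}\label{sections}
Isomorphism classes of Newton spaces $V$ with $V_{F^s}\cong M\backslash G_{F^s}$ correspond bijectively to $W_M$-conjugacy classes of continuous homomorphic sections of $\mathcal W_M\to\Gamma$. The group $\Omega_V=\Aut_G(V)$ is the centralizer in $W_M$ of the section.
\end{lem}

\begin{proof}
The rule $(n,\sigma)\cdot Mg=Mn\sigma(g)$ identifies $\mathcal W_M$ with the group of semilinear automorphisms of $M\backslash G_{F^s}$ compatible with the action of $G$. Now apply Galois descent for affine schemes.
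\end{proof}

For a Newton space $V$, the stack $\G_V=[V/G]$ is a quasi-connected gerbe. Its objects are pairs $(P,\phi)$ of a $G$-torsor and an equivariant map $\phi\colon P\to V$. We write $D_V$, $\Br^+(V)$, $C(V)$ and $\K(V)$ for the objects attached to $\G_V$. The group $\Omega_V$ acts on all of them.

A point of $V(F^s)$ with stabilizer $M$ identifies $(D_V)_{F^s}$ with $D=Z(M)$, and $\Gamma$ then acts on $X^*(D)$ through the section of Lemma \ref{sections}. Let $\Sigma_V\subset X^*(D_V)$ be the set of nonzero characters that occur in $\Lie(G)$ or are trivial on $D\cap M^\circ$. This finite set is independent of the point, so it is stable under $\Gamma$ and $\Omega_V$. As in \S1, $\kappa\in\K(V)$ is generic if every $\Gamma$-orbit in $\Sigma_V$ contains some $\chi$ with $\kappa(j(\chi))\ne0$.

\subsection{The classification}
Let $P$ be a $G$-torsor on $\E$. Applying \eqref{MA} to the image of $\nu_P\colon u_\E\to\uAut(P)$ defines a subgroup sheaf $M_P\subset\uAut(P)$. This makes sense because $(P,\nu_P)$ is locally isomorphic to a base change of $(G_{\bar F},\nu)$ for a single $\nu\colon u_{\bar F}\to G_{\bar F}$, and \eqref{MA} commutes with base change and conjugation. Call a morphism $(P,\phi)\colon\E\to\G_V$ \textit{tight} if $\uAut(P,\phi)=M_P$.

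\begin{prop}\label{factor}
The functor $(V,P,\phi)\mapsto P$ is an equivalence from the groupoid of Newton spaces with a tight morphism $\E\to\G_V$ to the groupoid of $G$-torsors on $\E$.
\end{prop}

\begin{proof}
Pullback identifies sheaves over $F$ with those sheaves on $\E$ on which $u$ acts trivially. Since $M_P$ contains the image of $\nu_P$, the sheaf $M_P\backslash P$ is of this kind. It descends to a sheaf $V_P$ with a $G$-action, which over $\bar F$ becomes $M_A\backslash G_{\bar F}$ for $A=\nu(u)$. By descent for affine schemes, $V_P$ is a Newton space. The quotient map $\phi_P\colon P\to V_P$ has $\uAut(P,\phi_P)=M_P$, so it is tight.

For any morphism $(P,\phi)\colon\E\to\G_V$, the map $\phi$ induces an isomorphism $\uAut(P,\phi)\backslash P\to V_\E$, as one checks locally. In the tight case it descends to the unique isomorphism $V_P\to V$ carrying $\phi_P$ to $\phi$. Thus $P\mapsto(V_P,P,\phi_P)$ is a quasi-inverse.
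\end{proof}

\begin{lem}\label{tight}
A morphism $y\colon\E\to\G_V$ is tight if and only if it is basic and $\kappa_y$ is generic.
\end{lem}

\begin{proof}
We may check this over $\bar F$, where $y$ is given by a homomorphism $u\to M$ with image $A$. Tightness means $M_A=M$. This forces $A$ to be central in $M$, so we may assume that $y$ is basic. Then $A\subset D$, and hence $Z_G(A)^\circ\supset M^\circ$. Therefore $M_A=M$ if and only if both $Z_G(A)^\circ=M^\circ$ and $A$ surjects onto $M/M^\circ=D/(D\cap M^\circ)$.

By smoothness, the first condition says that $\Lie(G)^A=\Lie(G)^D$, that is, no nonzero weight of $D$ in $\Lie(G)$ is trivial on $A$. The second says that no nonzero character of $D/(D\cap M^\circ)$ is trivial on $A$. Together they say that $\chi\circ\nu_y\ne0$ for all $\chi\in\Sigma_V$. By Lemma \ref{band}(1) and \eqref{newton}, this is genericity.
\end{proof}

We can now prove a precise form of Theorem \ref{introA}.

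\begin{thm}\label{main}
The assignment $P\mapsto(V_P,\kappa_{(P,\phi_P)})$ is a bijection
$$H^1(\E,G)\xrightarrow{\ \sim\ }\bigsqcup_V\K(V)^{\gen}/\Omega_V.$$
Each $\K(V)$ is a torsor under $C(V)^*$, and $C(V)$ is finitely generated. The class with parameter $(V,\kappa)$ has Newton homomorphism $u\xrightarrow{\nu}D_V\hookrightarrow G$ over $F^s$, where $\lambda_\nu=\kappa\circ j$.
\end{thm}

\begin{proof}
By Proposition \ref{factor}, the classes of torsors $P$ with $V_P\cong V$ correspond to the $\Omega_V$-orbits of isomorphism classes of tight morphisms $\E\to\G_V$. By Lemma \ref{tight} and Theorem \ref{duality}, these isomorphism classes correspond to $\K(V)^{\gen}$. This correspondence is $\Omega_V$-equivariant, since Definition \ref{pairing} involves no choices. The remaining claims follow from Theorem \ref{duality}, Corollary \ref{fibers} and \eqref{newton}.
\end{proof}

For each $V$, Corollary \ref{fibers} decides which $\nu$ occur and counts the $\kappa$ above each. If $G$ is connected and $V=\Spec(F)$, then $\Sigma_V$ is empty and $\Omega_V$ is trivial. This term is the set of basic classes, and on it the bijection is \eqref{basicTN} by Proposition \ref{comparison}.

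\section{Applications to connected groups}

From now on $G$ is connected reductive.

\subsection{Toral classes}
The next lemma reduces questions about $G$ to its quasi-split inner form.

\begin{lem}\label{inner}
If $G'$ is an inner form of $G$, there is a bijection $H^1(\E,G')\to H^1(\E,G)$ under which the toral classes correspond.
\end{lem}

\begin{proof}
By \cite[Proposition 5.12]{Dil23} and \cite[Corollary 3.8]{Kal16}, the basic classes surject onto $H^1(F,G_{\ad})$. So there is a basic $G$-torsor $P_0$ with $\uAut(P_0)\cong G'_\E$. The bijection $P\mapsto P\times^{G'}P_0$ multiplies Newton homomorphisms by the central homomorphism $\nu_{P_0}$, and the center lies in every maximal torus.
\end{proof}

The group $M_A$ is connected if and only if $A$ lies in a torus. Indeed, a torus containing $A$ lies in $Z_G(A)^\circ$. Conversely, if $M_A$ is connected, then its central subgroup $A$ lies in its maximal tori. So the toral classes make up the terms of Theorem \ref{main} with connected stabilizers. These stabilizers have full rank, and their root systems are the subsets $\Psi$ of the root system $\Phi$ of $G$ with $\Psi=\Phi\cap\Z\Psi$.

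\begin{prop}\label{toral}
Suppose that $G$ is quasi-split. Every Newton space $V$ with connected stabilizers has an $F$-point. If $M$ is the stabilizer of such a point, then $\K(V)\cong\varinjlim_Z\Ytor(Z\to M)$, with $Z$ running over the finite central subgroups of $M$. A class in $H^1(\E,G)$ is toral if and only if it comes from a maximal $F$-torus of $G$.
\end{prop}

\begin{proof}
Let $V'\to V$ parametrize points of $V$ with a Borel pair in their stabilizer. This is a homogeneous space whose stabilizers are maximal tori. They glue to an $F$-torus $T$, and $V'(F^s)$ is identified with a $\Gamma$-stable conjugacy class of embeddings $T_{F^s}\to G_{F^s}$. In a quasi-split group, every such class contains an embedding defined over $F$. This result of Kottwitz is proved in all characteristics in \cite[Lemma 6.2]{Dil23}. So $V(F)$ is nonempty and $\G_V\simeq BM$.

The description of $\K(V)$ now follows from Theorem \ref{duality} and \eqref{basicTN}. A toral class comes from a basic class of such an $M$, and hence from a maximal $F$-torus of $M$ by Step 4 of the proof of Theorem \ref{duality}. The converse is clear.
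\end{proof}

\subsection{Torsion primes}
Following Steinberg \cite{Ste75}, a prime $\ell$ is a \textit{torsion prime} of $G$ if it divides the order of $\ker(G_{\ssc}\to G)$ or is a torsion prime of a simple factor of the root system. The latter are $2$ for $B_n$ ($n\ge3$), $D_n$ ($n\ge4$) and $G_2$; $2,3$ for $F_4$, $E_6$ and $E_7$; and $2,3,5$ for $E_8$. We use two facts about groups over an algebraically closed field of characteristic $p$.

\begin{enumerate}
\item[(T1)] If $s\in G$ has finite order divisible neither by $p$ nor by a torsion prime, then $Z_G(s)$ is connected reductive, and its torsion primes are among those of $G$ \cite[\S2]{Ste75}.
\item[(T2)] Let $\ell\ne p$, and let $(G_1,\ell)$ be $(PGL_\ell,\ell)$, $(G_2,2)$, $(F_4,3)$ or $(E_8,5)$. Then $G_1$ has a unique conjugacy class of non-toral elementary abelian $\ell$-subgroups $J$. The rank of $J$ is $2$ in the first case and $3$ in the others. Moreover $Z_{G_1}(J)=J$ and $N_{G_1}(J)/J=SL(J)$ \cite{Gri91,CLSS92}; see also \cite{ADL23}.
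\end{enumerate}

For a $G$-torsor $P$ on $\E$, lift the images in $G_{\ad}(\bar F)$ of two elements of $u(\bar F)$ to $G_{\ssc}(\bar F)$ and take the commutator. This defines an alternating pairing $\omega_P$ on $u(\bar F)$ with values in $Z(G_{\ssc})(\bar F)$. It is trivial if $P$ is toral.

\begin{lem}\label{jordan}
Let $G_1$ be a split $F$-group as in \textup{(T2)}. There is a $G_1$-torsor $P$ on $\E$ whose Newton homomorphism has image $J$. If $G_1=PGL_\ell$, we can choose $P$ so that for each $a\in\FF_\ell^\times$ there is a torsor $P_a$ with $\omega_{P_a}=\omega_P^a$.
\end{lem}

\begin{proof}
Take $J$ over the algebraic closure of the prime field, which lies in $F^s$. It is a Newton subgroup, and its conjugacy class is $\Gamma$-stable by uniqueness. By (T2), the action on $J$ identifies $\mathcal W_J$ with
$$\{(g,\sigma)\in GL(J)\times\Gamma:\det g=\epsilon(\sigma)\}$$
for some continuous character $\epsilon\colon\Gamma\to\FF_\ell^\times$. By Lemma \ref{sections}, each continuous $\theta\colon\Gamma\to GL(J)$ with determinant $\epsilon$ gives a Newton space $V$ with $D_V(F^s)=(J,\theta)$.

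Suppose that $\theta$ is a sum of distinct irreducible representations, none isomorphic to $\mu_\ell$. Then $X^*(D_V)^\Gamma=0$, so by Corollary \ref{fibers} every $\nu\in\Hom_F(u,D_V)$ is induced by a morphism $\E\to\G_V$. Choose $\lambda_\nu$ nonzero on each irreducible summand of $X^*(D_V)$. Every nonzero submodule contains such a summand, so $\nu$ is surjective by Lemma \ref{band}(1). This gives $P$.

It remains to find such a $\theta$. If $J$ has rank $3$, then $\ell\in\{2,3,5\}$, so $\epsilon$ has a cube root. Take the unramified representation on $\FF_{\ell^3}$ in which Frobenius acts by an element of $\FF_{\ell^3}^\times$ of order $\ell^2+\ell+1$. It is irreducible of determinant $1$, and we twist it by the cube root.

If $G_1=PGL_\ell$, the commutator of lifts identifies $\Lambda^2J$ with $\mu_\ell$, so $\epsilon$ is the cyclotomic character. When $\epsilon$ is unramified, take $\theta$ unramified, with Frobenius acting by an element of $\FF_{\ell^2}\smallsetminus\FF_\ell$ of the required norm. One exists, since $\ell+1$ elements have that norm and at most two of them lie in $\FF_\ell$. When $\epsilon$ is ramified, $\ell$ is odd, and we take $\theta=\eta\oplus\eta\epsilon$ with $\eta$ the unramified quadratic character. Finally, replacing $(\theta,\nu)$ by $(g\theta g^{-1},g\circ\nu)$ with $\det g=a$ gives $P_a$.
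\end{proof}

\begin{proof}[Proof of Theorem \ref{introB}]
Suppose that $G$ has no torsion prime other than $p$, and let $A\subset G_{\bar F}$ be the image of a Newton homomorphism. Write $A=A^\circ\times A'$ with $A'$ \'etale. By (T1) and induction on the number of generators, $H=Z_G(A')$ is connected reductive. The group $A^\circ$ is central in the connected reductive group $Z_H(A^\circ)^\circ$, so it lies in a maximal torus of $H$. That torus also contains the central subgroup $A'$. Hence the class is toral.

For the converse, we may assume by Lemma \ref{inner} that $G$ is split. Let $\ell\ne p$ be a torsion prime.

\textit{Case 1: $\ker(G_{\ssc}\to G)$ contains a subgroup $\mu\cong\mu_\ell$.} For each central $\mu_\ell$ in a split simply connected simple group, there is a homomorphism from $SL_\ell$ that maps the center isomorphically onto it. It is obtained by mapping $SL_\ell$ diagonally into the derived group of a Levi subgroup of type $A_{\ell-1}\times\dots\times A_{\ell-1}$. In Bourbaki's numbering, the simple roots of this Levi subgroup have the following indices:
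\begin{center}
\begin{tabular}{ll}
$A_n$:& those not divisible by $\ell$;\\
$B_n$:& $\{n\}$;\\
$C_n$:& the odd ones;\\
$D_n$:& $\{n-1,n\}$, and for even $n$ also $\{1,3,\dots,n-3,n-1\}$, $\{1,3,\dots,n-3,n\}$;\\
$E_6$:& $\{1,3,5,6\}$;\\
$E_7$:& $\{2,5,7\}$.
\end{tabular}
\end{center}
Apply this to the $k$ simple factors of $G_{\ssc}$ to which $\mu$ projects nontrivially. We get a homomorphism $SL_\ell^k\to G_{\ssc}$ that maps a central subgroup $\mu'=\{(z^{a_1},\dots,z^{a_k}):z\in\mu_\ell\}$, with $a_i\in\FF_\ell^\times$, isomorphically onto $\mu$. It induces a map $G'=SL_\ell^k/\mu'\to G$.

By Lemma \ref{jordan}, the $PGL_\ell^k$-torsor $P_{a_1}\times\dots\times P_{a_k}$ has a nontrivial commutator pairing with values in $\mu'$. The preimage in $G'$ of its Newton image is therefore a commutative \'etale group. By Lemma \ref{lifting} the torsor lifts to $G'$. The induced $G$-torsor has a nontrivial commutator pairing with values in $\mu$, so it is not toral.

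\textit{Case 2: $\ell$ is a torsion prime of the root system.} The Dynkin diagrams show that $G_{\ssc}$ has a split Levi subgroup $L'$ whose derived group $L$ is simply connected of the following type: $G_2$, $B_3$ or $D_4$ if $\ell=2$; $F_4$ or $E_6$ if $\ell=3$; and $E_8$ if $\ell=5$. The standard inclusions $G_2\subset\mathrm{Spin}_7\subset\mathrm{Spin}_8$ and $F_4\subset E_6$ show that $L$ contains the split exceptional group $G_1$ attached to $\ell$ in (T2). Push the torsor of Lemma \ref{jordan} forward to $G$, and suppose that the result is toral.

Then $J$ is toral in $G_{\ssc}$, so $Z_{G_{\ssc}}(J)^\circ$ has full rank. Choose a maximal torus of this group containing the maximal central torus of $L'$. It lies in $L'$ and contains $J$. Hence $J$ lies in a maximal torus $T$ of $L$. By conjugacy of maximal tori in $Z_L(J)^\circ$, every automorphism of $J$ induced by $N_L(J)$ is induced by an element of $N_L(T)$. So $SL_3(\FF_\ell)$ is a subquotient of the Weyl group of $L$. This is ruled out by the usual comparison of orders: the prime $\ell^2+\ell+1\in\{7,13,31\}$ divides $|SL_3(\FF_\ell)|$ but not the order of that Weyl group.
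\end{proof}

\subsection{Two examples}

\begin{ex}\label{pgl2}
Let $G=PGL_2$, and assume that the residue characteristic is odd. Up to conjugacy, the only non-toral multiplicative subgroup is the Klein group $J$, and $\mathcal W_J=S_3\times\Gamma$. The corresponding Newton spaces $V$ are therefore indexed by cubic \'etale $F$-algebras $K$, with
$$\Sigma_V=X^*(D_V)\smallsetminus\{0\}=\Hom_F(K,F^s),\qquad\Omega_V=\Aut_F(K).$$

Suppose that $K=F\times F[x]/(x^2-d)$. Then $V$ is the quotient of $G$ by the $F$-subgroup generated by the two elements $\left(\begin{smallmatrix}0&\pm\sqrt d\\1&0\end{smallmatrix}\right)$, so $\G_V$ is neutral. By Corollary \ref{fibers}, every $\kappa\circ j$ vanishes on the $\Gamma$-fixed elements of $\Sigma_V$. Hence no $\kappa$ is generic.

Suppose that $K$ is a field. Then $X^*(D_V)$ is self-dual and has no invariants, so $H^1(\Gamma,X^*(D_V))=0$ by the local Euler characteristic formula. By Corollary \ref{fibers}, $\kappa\mapsto\kappa\circ j$ is a bijection onto $X^*(D_V)^*$. The generic $\kappa$ give the three nonzero functionals, each of which is determined by the one element of $\Sigma_V$ that it kills. So $\K(V)^{\gen}/\Omega_V$ is the set of subfields of $F^s$ that are $F$-isomorphic to $K$.

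The non-toral classes in $H^1(\E,PGL_2)$ thus correspond bijectively to the cubic extensions of $F$ inside $F^s$. There are exactly four if the residue characteristic is at least $5$, and infinitely many if $p=3$.
\end{ex}

\begin{ex}\label{outer}
Let $p\ne2$, let $K/F$ be a separable cubic field extension, and let $G=\Res_{K/F}(SL_2)/\mu$, where $\mu$ is the kernel of the norm $\Res_{K/F}(\mu_2)\to\mu_2$. Then $2$ is a torsion prime of $G$, but every $G$-torsor $P$ on $\E$ is toral.

Suppose otherwise. The group $\Gamma$ permutes the three geometric factors $PGL_2$ of $G_{\ad}$ transitively, so the image of $\nu_P$ in each is a Klein group. The character groups of these images are planes $U_1,U_2,U_3$ in the $\FF_2$-space $X^*(u)[2]$. The components of $\omega_P$ are the generators $\omega_i$ of $\Lambda^2U_i$. Since $\omega_P$ takes values in $\mu$, we have $\omega_1+\omega_2+\omega_3=0$. This forces the planes to be distinct and to share a line $\{0,c\}$. The character $c$ is $\Gamma$-invariant, so it is the constant $1/2$.

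Now $P$ gives a $PGL_2$-torsor on $\E_K$. The weights of $u$ on its adjoint bundle are the three nonzero elements of one of the $U_i$. The $c$-eigenspace is thus a line bundle of weight $c$ on $\E_K$, so $K$ splits the Brauer class $c(\xi)$. That class has order $2$ by \eqref{xi}, while $[K:F]=3$, a contradiction.
\end{ex}

\end{document}
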